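\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\la}{\lambda}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\allowdisplaybreaks

\title{A short proof of the hydrodynamic limit for \\
dynamics of two-dimensional Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Funaki and Sasada \cite{FS} proved that the height function of a randomly
evolving Young diagram converges, under diffusive scaling, to the solution of a
non-linear partial differential equation, both for the uniform and for the
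restricted uniform statistics. We give one short, self-contained proof of their
two theorems under the original assumptions. In each case the diagram is
encoded by a lattice path on the whole line. The mean of its Hopf-Cole
transform is expressed by a simple random walk. The variance is controlled by
the time which two independent walks spend at equal distance from the origin,
and it vanishes by the central limit theorem. We need no tightness argument,
heat kernel estimate or ergodic property at the boundary, and no earlier
hydrodynamic limit theorem.
\end{abstract}

\section{Introduction}

A large random Young diagram has an almost deterministic shape. Describe a
partition $p=\{p_1\ge p_2\ge\cdots\}$ by its height function and the scaled
version of it,
\begin{equation} \label{eq:height}
\psi_p(u)=\sharp\{i;\ p_i>u\}, \qquad
\tilde\psi_p^N(u)=\frac1N\psi_p(Nu), \qquad u\ge 0.
\end{equation}
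Choose $p$ uniformly among all partitions of $N^2$ (the uniform statistics, or
U-statistics), or among those with distinct parts (the restricted uniform
statistics, or RU-statistics). Vershik \cite{V} showed that $\tilde\psi_p^N$
then converges, respectively, to
\begin{equation} \label{eq:vershik}
\psi_U(u)=-\frac1\a\log\big(1-e^{-\a u}\big)
\quad\text{or}\quad
\psi_R(u)=\frac1\b\log\big(1+e^{-\b u}\big),
\end{equation}
where $\a=\pi/\sqrt6$ and $\b=\pi/\sqrt{12}$.

Funaki and Sasada \cite{FS} found the dynamical counterpart of this result.
They let unit squares be added to and removed from the diagram at random, and
derived hydrodynamic equations having \eqref{eq:vershik} as stationary
solutions. Their arguments for the two statistics are different. In the U-case
they invoke G\"artner's hydrodynamic limit \cite{G} for the weakly asymmetric
exclusion process on $\Z$, add estimates on the tails, and translate between
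empirical measures and height functions. In the RU-case they apply the
microscopic Hopf-Cole transformation on a half line. They then prove a bound on
the total mass, tightness, an ergodic property at the boundary site and the
uniqueness of weak solutions.

Our aim is to replace both arguments by one computation of a mean and a
variance. Let $W_t(x)$, $x\in\Z$, be the Hopf-Cole transform defined in
Section 4. For a non-random initial diagram, in either statistics, we will see
that
\begin{equation} \label{eq:key}
\begin{aligned}
E[W_t(x)]&=e^{-\kappa_Nt}E[W_0(S_t)],\\
\operatorname{Var}W_t(x)&\le E\big[W_0(S_t)W_0(S_t')(e^{C\ell_t}-1)\big].
\end{aligned}
\end{equation}
Here $S$ and $S'$ are independent, diffusively accelerated simple random walks
starting at $x$, $\ell_t$ is the time in $[0,t]$ during which $|S|=|S'|$, the
constants $\kappa_N$ converge, and $C$ does not depend on $N$. The central limit
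theorem identifies the limit of the mean and also shows that $\ell_t\to0$. The
right hand sides of \eqref{eq:key} involve the initial diagram only, so that no
a priori estimate uniform in $N$ is required for the dynamics.

Section 2 recalls the model and states Theorems \ref{thm:U} and \ref{thm:R},
which are Theorems 2.1 and 2.2 of \cite{FS}. Section 3 determines the asymmetry
of the jump rates to first order. Section 4, the main part, proves
\eqref{eq:key} and solves the limit equation for the two statistics
simultaneously. Sections 5 and 6 return to the original coordinates. The tools
taken for granted are Dynkin's formula for Markov chains and textbook facts on
convergence in law and calculus.

The ingredients of \eqref{eq:key} have well-known sources. The correspondence
between Young diagrams and exclusion processes goes back at least to Rost
\cite{R}, and the microscopic Hopf-Cole transformation is due to G\"artner
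\cite{G}. Apart from \cite{FS}, the closest work is that of Funaki, Sasada,
Sauer and Xie \cite{FSSX}. They use the rotated height function in the U-case,
and the idea of removing the boundary in the RU-case by extending the
transformed process to $\Z$ is theirs, see \cite[Section 4]{FSSX}. They study
fluctuations by the method of Bertini and Giacomin \cite{BG}, under moment
conditions on the initial data which are not assumed here. The expression of a
second moment through the collision time of two independent paths is familiar
for the stochastic heat equation, see Bertini and Cancrini \cite{BC}. For
exclusion processes, exact equations for exponential moments follow from
duality \cite{Sc}, \cite{IS}, \cite{BaC}; a crude inequality is enough for us.
What we add is the reduction of both theorems to this inequality. For other
approaches to the weakly asymmetric exclusion process see \cite{DPS},
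\cite{KOV}, for the Hopf-Cole transformation with more general reservoirs see
\cite{GLM}, \cite{CS}, and for other dynamics of Young diagrams see \cite{FSX}.

\section{Dynamics of Young diagrams and main results}

We write $\Z_+=\{0,1,\ldots\}$, $\N=\{1,2,\ldots\}$, $\R_+=[0,\infty)$ and
$\R_+^\circ=(0,\infty)$. The continuous functions with compact support in
$\R_+^\circ$ form the class $C_0(\R_+^\circ)$, and a prime on a function denotes
its derivative in space. A classical solution $\psi(t,u)$ is understood to be
jointly continuous up to $t=0$, and to be of class $C^{1,2}$ and satisfy the
equation for $t,u>0$.

\subsection{U-statistics}

Let $\mathcal P$ consist of the non-increasing sequences $p=(p_i)_{i\in\N}$ in
$\Z_+$ with finite area $n(p)=\sum_ip_i$. The grandcanonical ensemble with
parameter $0<\e<1$ is
$$
\mu_U^\e(p)=\frac{\e^{n(p)}}{Z_U(\e)},\qquad
Z_U(\e)=\prod_{k=1}^\infty(1-\e^k)^{-1},
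$$
and $\e(N)$ is the value of $\e$ for which the mean area equals $N^2$. Writing
$p^{i,\pm}$ for the sequence $p$ with $p_i$ replaced by $p_i\pm1$, and putting
$p_0=\infty$, set
$$
L_{\e,U}f(p)=\sum_{i\in\N}\big[\e1_{\{p_{i-1}>p_i\}}\{f(p^{i,+})-f(p)\}
+1_{\{p_i>p_{i+1}\}}\{f(p^{i,-})-f(p)\}\big].
$$
Let $\mathbb P_\nu^N$ be the law of the Markov chain $p_t$ with generator
$N^2L_{\e(N),U}$ and initial distribution $\nu$. The chain does not explode,
because the largest part and the number of non-zero parts increase by unit
steps at bounded rates. The macroscopic profiles belong to
$$
X_U=\{\psi:\R_+^\circ\to\R_+^\circ;\ \psi\in C^1,\ \psi'<0,\
\psi(0+)=\infty,\ \psi(\infty)=0\}.
$$

\begin{thm}[\cite{FS}] \label{thm:U}
Let $\psi_0\in X_U$, and suppose that probability measures $\nu^N$ on
$\mathcal P$ satisfy
\begin{equation} \label{eq:Uini}
\lim_{N\to\infty}\nu^N\Big[\sup_{u_0\le u\le u_1}
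|\tilde\psi_p^N(u)-\psi_0(u)|>\de\Big]=0
\end{equation}
for all $\de>0$ and $0<u_0<u_1$. Then the equation
\begin{equation} \label{eq:Upde}
\partial_t\psi=\Big(\frac{\psi'}{1-\psi'}\Big)'+\a\frac{\psi'}{1-\psi'}
\end{equation}
has exactly one classical solution with $\psi(0,\cdot)=\psi_0$ and
$\psi(t,\cdot)\in X_U$ for $t\ge0$, and for all $t,\de>0$ and
$f\in C_0(\R_+^\circ)$,
\begin{equation} \label{eq:Ulim}
\lim_{N\to\infty}\mathbb P_{\nu^N}^N\Big[\Big|\int_0^\infty f(u)
\{\tilde\psi_{p_t}^N(u)-\psi(t,u)\}du\Big|>\de\Big]=0.
\end{equation}
\end{thm}

\subsection{RU-statistics}

Let $\mathcal Q$ consist of those $q\in\mathcal P$ whose non-zero parts are
distinct. Now $\e(N)$ is chosen so that the mean area equals $N^2$ under
$$
\mu_R^\e(q)=\frac{\e^{n(q)}}{Z_R(\e)},\qquad
Z_R(\e)=\prod_{k=1}^\infty(1+\e^k).
$$
With $q_0=\infty$, set
\begin{align*}
L_{\e,R}f(q)=\sum_{i\in\N}\big[&\e1_{\{q_{i-1}>q_i+1\}}\{f(q^{i,+})-f(q)\}\\
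&+1_{\{q_i>q_{i+1}+1\text{ or }q_i=1\}}\{f(q^{i,-})-f(q)\}\big].
\end{align*}
Let $\mathbb Q_\nu^N$ be the law of the chain $q_t$, again non-explosive, with
generator $N^2L_{\e(N),R}$ and initial distribution $\nu$. The profiles belong
to
$$
X_R=\{\psi:\R_+\to\R_+;\ \psi\in C^1,\ -1\le\psi'\le0,\
\psi'(0)=-1/2,\ \psi(\infty)=0\}.
$$

\begin{thm}[\cite{FS}] \label{thm:R}
Let $\psi_0\in X_R$, and suppose that probability measures $\nu^N$ on
$\mathcal Q$ satisfy
\begin{equation} \label{eq:Rini}
\lim_{N\to\infty}\nu^N\Big[\Big|\int_0^\infty f(u)
\{\tilde\psi_q^N(u)-\psi_0(u)\}du\Big|>\de\Big]=0
\end{equation}
for all $\de>0$ and $f\in C_0(\R_+^\circ)$. Then the equation
\begin{equation} \label{eq:Rpde}
\partial_t\psi=\psi''+\b\psi'(1+\psi')
\end{equation}
has exactly one classical solution with $\psi(0,\cdot)=\psi_0$ and
$\psi(t,\cdot)\in X_R$ for $t\ge0$, and for all $t,\de>0$ and
$f\in C_0(\R_+^\circ)$,
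\begin{equation} \label{eq:Rlim}
\lim_{N\to\infty}\mathbb Q_{\nu^N}^N\Big[\Big|\int_0^\infty f(u)
\{\tilde\psi_{q_t}^N(u)-\psi(t,u)\}du\Big|>\de\Big]=0.
\end{equation}
\end{thm}

\section{Asymptotic behavior of $\e(N)$}

From now on $a=\a/2$ in the U-case and $a=\b/2$ in the RU-case. As noted in
\cite{FS}, only the first order of $\e(N)$ matters for the two theorems.

\begin{lem} \label{lem:eps}
The numbers $a_N:=-\frac N2\log\e(N)$ converge to $a$.
\end{lem}

\begin{proof}
For $\e=e^{-s}$, logarithmic differentiation of $Z_U$ or $Z_R$ shows that the
mean area is $\sum_{k\ge1}k/(e^{ks}\mp1)$, with the upper sign in the U-case.
This decreases continuously from $\infty$ to $0$ as $s$ runs over $\R_+^\circ$.
Hence $s=-\log\e(N)$ is well defined and tends to $0$, and
$$
(2a_N)^2=s^2N^2=s\sum_{k=1}^\infty\frac{ks}{e^{ks}\mp1}
\longrightarrow\int_0^\infty\frac{y\,dy}{e^y\mp1},
$$
these being Riemann sums of a continuous function bounded by a multiple of
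$e^{-y/2}$. The integral equals $\pi^2/6$ or $\pi^2/12$, respectively.
\end{proof}

\section{Hydrodynamic limit for lattice paths}

This section treats the two statistics together. We abbreviate $\e=\e(N)$, and
$L$ stands for $N^2L_{\e,U}$ or $N^2L_{\e,R}$.

\subsection{Transformation for the processes $p_t$ and $q_t$}

We rotate the diagram by 45 degrees in the U-case, and shear and reflect it in
the RU-case. Precisely, for $x\in\Z$ we put
\begin{equation} \label{eq:H}
H(x)=\begin{cases}
x+2\,\sharp\{i\in\N;\ p_i-i\ge x\}&\text{in the U-case},\\
|x|+2\psi_q(|x|)&\text{in the RU-case}.
\end{cases}
\end{equation}

\begin{lem} \label{lem:flip}
The path $H$ has steps $\pm1$. Under $L$, the value $H(x)$ jumps by $+2$ at rate
$N^2\e$ if $x$ is a local minimum of $H$, jumps by $-2$ at rate $N^2$ if $x$ is
a local maximum, and does not jump otherwise. One transition can change both
$H(x)$ and $H(y)$ only if $|x|=|y|$.
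\end{lem}

\begin{proof}
In the U-case, $H(x+1)-H(x)$ equals $-1$ if $x$ belongs to the set
$D=\{p_i-i;\ i\in\N\}$ and $+1$ otherwise. The transitions $p\to p^{i,+}$ are
exactly the moves of a point $x-1\in D$ to a site $x\notin D$. Such a move is
possible precisely when $x$ is a local minimum, and its only effect is to raise
$H(x)$ by $2$.

In the RU-case, for $x\ge1$, $H(x)-H(x-1)$ equals $-1$ if $x$ is a part of $q$
and $+1$ otherwise. A part can grow from $x\ge1$ to $x+1$ precisely when $x$ is
a part and $x+1$ is not, and from $x=0$ to $1$ precisely when $1$ is not a part.
Since $H(-1)=H(1)$, both conditions say that $x$ is a local minimum. The only
effect is to raise $H(x)=H(-x)$ by $2$.

In both cases the remaining transitions are the reverses of these.
\end{proof}

Let $H_t$ be the path of $p_t$ or $q_t$, extended to $\R$ by linear
interpolation. The scaled path
$$
h_t^N(v)=\frac1NH_t(Nv),\qquad v\in\R,
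$$
is $1$-Lipschitz in $v$.

\subsection{Hopf-Cole transformation}

Following G\"artner \cite{G}, we introduce $W(x)=\e^{-H(x)/2}$, so that
$W_t(x)=\exp\{a_Nh_t^N(x/N)\}$. Let
$$
Af(x)=N^2\sqrt\e\,\{f(x+1)+f(x-1)-2f(x)\}
$$
be the generator of an accelerated simple random walk on $\Z$. By Lemma
\ref{lem:eps},
$$
\kappa_N:=N^2(1-\sqrt\e)^2\longrightarrow a^2
\qquad\text{and}\qquad
C:=\sup_NN^2(1-\e)^2/\e<\infty.
$$

\begin{lem} \label{lem:gen}
For all $x,y\in\Z$, with $A_x$ and $A_y$ acting on the indicated variables,
\begin{align}
LW(x)&=(A-\kappa_N)W(x), \label{eq:gen1}\\
L\big(W(x)W(y)\big)&\le
\big(A_x+A_y-2\kappa_N+C1_{\{|x|=|y|\}}\big)W(x)W(y). \label{eq:gen2}
\end{align}
\end{lem}

\begin{proof}
The right hand side of \eqref{eq:gen1} is
$N^2\{\sqrt\e\,W(x+1)+\sqrt\e\,W(x-1)-(1+\e)W(x)\}$, and $\sqrt\e\,W(x\pm1)$
equals $W(x)$ or $\e W(x)$ according as $H(x\pm1)$ is above or below $H(x)$.
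Thus both sides of \eqref{eq:gen1}, divided by $N^2W(x)$, equal $1-\e$ at a
local minimum, $\e-1$ at a local maximum and $0$ elsewhere.

Next, $L(W(x)W(y))-W(x)LW(y)-W(y)LW(x)$ is the sum over all transitions of the
rate times the product of the increments of $W(x)$ and $W(y)$. At most one
transition contributes, and none unless $|x|=|y|$. Its contribution is
$W(x)W(y)$ times $N^2\e(\e^{-1}-1)^2$ or $N^2(1-\e)^2$, and both factors are at
most $C$.
\end{proof}

Note that \eqref{eq:gen1} holds at $x=0$ in the RU-case as well, so the boundary
needs no further attention.

\subsection{Law of large numbers}

Let $B$ be a standard Brownian motion. For a $1$-Lipschitz function $h_0$ on
$\R$, define
\begin{equation} \label{eq:sol}
w(t,v)=e^{-a^2t}E\big[e^{ah_0(v+B_{2t})}\big],\qquad
h(t,v)=\frac1a\log w(t,v).
\end{equation}

\begin{prop} \label{prop:lln}
If $h_0^N(v)\to h_0(v)$ in probability for every $v\in\R$, then
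$h_t^N(v)\to h(t,v)$ in probability for every $t>0$ and $v\in\R$.
\end{prop}

\begin{proof}
{\it Step 1}. We may assume that the initial diagrams are non-random. Indeed,
realize them on one probability space. Every subsequence has a further
subsequence along which, almost surely, $h_0^N\to h_0$ at all rational points,
and hence everywhere by the Lipschitz bound. Along it, the non-random case
shows that the conditional probability of $|h_t^N(v)-h(t,v)|>\de$ given the
initial diagram tends to $0$ almost surely. Bounded convergence then gives the
claim.

\medskip\noindent
{\it Step 2}. We prove \eqref{eq:key}, with $N$ and $t$ fixed. The number $J$ of
jumps of $H_s(0)$ during $[0,t]$ is stochastically dominated by a Poisson
variable of mean $N^2t$, and $W_s(x)\le W_0(0)\e^{-J-|x|/2}$ for $s\le t$. This
bound has moments of all orders, so Dynkin's formula applies to $W(x)$ and
$W(x)W(y)$. The functions
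$$
m_1(s,x)=E[W_s(x)],\qquad m_2(s,x,y)=E[W_s(x)W_s(y)]
$$
are therefore $C^1$ in $s$. They and their time derivatives grow at most
exponentially in space, uniformly for $s\le t$, and Lemma \ref{lem:gen} gives
$$
\partial_sm_1=(A-\kappa_N)m_1,\qquad
\partial_sm_2\le\big(A_x+A_y-2\kappa_N+C1_{\{|x|=|y|\}}\big)m_2.
$$
Let $S$ and $S'$ be independent walks with generator $A$ starting at $x$, and
put $\ell_s=\int_0^s1_{\{|S_r|=|S_r'|\}}dr$. Their numbers of steps are Poisson,
so Dynkin's formula for the walks applies to functions of exponential growth.
It shows that, for $s\in[0,t]$,
$$
e^{-\kappa_Ns}m_1(t-s,S_s)\qquad\text{and}\qquad
e^{-2\kappa_Ns+C\ell_s}m_2(t-s,S_s,S_s')
$$
are a martingale and a submartingale, respectively. Comparing $s=0$ with $s=t$,
we obtain the Feynman-Kac relations
\begin{align*}
E[W_t(x)]&=e^{-\kappa_Nt}E[W_0(S_t)],\\
E[W_t(x)^2]&\le e^{-2\kappa_Nt}E\big[W_0(S_t)W_0(S_t')e^{C\ell_t}\big].
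\end{align*}
Subtracting the square of the first from the second yields \eqref{eq:key}.

\medskip\noindent
{\it Step 3}. Take $x=\lfloor Nv\rfloor$ and let $N\to\infty$. For all
$\la\in\R$ and $s>0$,
\begin{equation} \label{eq:mgf}
E[e^{\la S_s/N}]=\exp\Big\{\frac{\la x}N
+2sN^2\sqrt\e\Big(\cosh\frac\la N-1\Big)\Big\}
\longrightarrow e^{\la v+\la^2s}.
\end{equation}
Thus $(S_s/N,S_s'/N)$ converges in law to a pair of independent copies of
$v+B_{2s}$. The limit gives no mass to the closed set $\{(z,z');|z|=|z'|\}$, so
that
\begin{equation} \label{eq:ell}
E[\ell_t]=\int_0^tP\big[|S_s|=|S_s'|\big]ds\longrightarrow0.
\end{equation}
Being $1$-Lipschitz, the functions $h_0^N$ converge locally uniformly and
satisfy $h_0^N(z)\le h_0^N(0)+|z|$. By \eqref{eq:mgf}, the variables
$W_0(S_t)=\exp\{a_Nh_0^N(S_t/N)\}$ therefore converge in law to
$e^{ah_0(v+B_{2t})}$ and are bounded in $L^2$. Now \eqref{eq:key} gives
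$E[W_t(x)]\to w(t,v)$ and, by the Schwarz inequality,
$$
\operatorname{Var}W_t(x)\le
E[W_0(S_t)^2]\;E\big[(e^{C\ell_t}-1)^2\big]^{1/2}\longrightarrow0,
$$
where we used \eqref{eq:ell} and $\ell_t\le t$. Hence $W_t(x)\to w(t,v)>0$ in
probability. Since $|h_t^N(v)-a_N^{-1}\log W_t(x)|\le1/N$, the proposition
follows.
\end{proof}

\subsection{The limit equation}

A function $h$ satisfies
\begin{equation} \label{eq:hpde}
\partial_th=h''-a\big(1-(h')^2\big)
\end{equation}
if and only if $w=e^{ah}$ satisfies
\begin{equation} \label{eq:heat}
\partial_tw=w''-a^2w.
\end{equation}
Consider the function spaces
\begin{gather*}
Y=\{h\in C^1(\R);\ |h'|\le1,\ h(v)-|v|\to0\text{ as }|v|\to\infty\},\\
Y_U=\{h\in Y;\ |h'(v)|<1\text{ for all }v\},\qquad
Y_R=\{h\in Y;\ h\text{ is even}\}.
\end{gather*}
By a $Y$-solution we mean a continuous function $h$ on $\R_+\times\R$, with
$h(t,\cdot)\in Y$ for all $t$, which is $C^{1,2}$ and satisfies \eqref{eq:hpde}
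on $\{t>0,\ v\ne0\}$.

\begin{lem} \label{lem:pde}
For $h_0\in Y$, the function $h$ in \eqref{eq:sol} is the only $Y$-solution with
initial value $h_0$. It is smooth and satisfies \eqref{eq:hpde} on the whole of
$\R_+^\circ\times\R$. If $h_0$ lies in $Y_U$ or in $Y_R$, then so does
$h(t,\cdot)$.
\end{lem}

\begin{proof}
Since $e^{ah_0}$ is continuous and grows at most exponentially, the Gaussian
integral $w$ is continuous for $t\ge0$, and is a smooth solution of
\eqref{eq:heat} for $t>0$. It is even if $h_0$ is. The formula
$$
h'(t,v)=\frac{E\big[h_0'(v+B_{2t})e^{ah_0(v+B_{2t})}\big]}
{E\big[e^{ah_0(v+B_{2t})}\big]}
$$
shows that each of the conditions $|h'|\le1$ and $|h'|<1$ is preserved. As
$v\to\pm\infty$, the variable $h_0(v+B_{2t})-|v|$ tends to $\pm B_{2t}$ and
stays below $h_0(0)+|B_{2t}|$. By dominated convergence,
$e^{-a|v|}w(t,v)\to e^{-a^2t}E[e^{\pm aB_{2t}}]=1$, that is, $h(t,v)-|v|\to0$.

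Uniqueness follows from the maximum principle. For two $Y$-solutions $h_1,h_2$
with the same initial value and $\de>0$, put
$$
d(t,v)=e^{ah_1(t,v)}-e^{ah_2(t,v)}-\de e^{3a^2t}\cosh\big(2a(|v|-1)\big)
$$
on $[0,T]\times\R$. This function solves \eqref{eq:heat} for $t>0$, $v\ne0$. It
is negative at $t=0$, and also for large $|v|$ uniformly in $t$, because
$h_1(t,v)\le h_1(t,0)+|v|$. If it were positive somewhere, it would have a
positive maximum at a point $(t,v)$ with $t>0$. Here $v\ne0$, since at $v=0$ the
right derivative of $d$ exceeds the left one. But then
$0\le\partial_td=d''-a^2d<0$ at this point, which is absurd. Thus $d\le0$.
Letting $\de\downarrow0$ gives $h_1\le h_2$, and equality follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm:U}}

It remains to undo the rotation, first for the equation and then for the
convergence.

\subsection{Correspondence between $X_U$ and $Y_U$}

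\begin{lem} \label{lem:rot}
The relation
\begin{equation} \label{eq:rot}
h\big(u-\psi(u)\big)=u+\psi(u),\qquad u>0,
\end{equation}
defines a bijection between $X_U$ and $Y_U$. Applied at each time, it matches
the classical solutions of \eqref{eq:Upde} in $X_U$ with the $Y$-solutions which
stay in $Y_U$ and are $C^{1,2}$ on $\R_+^\circ\times\R$.
\end{lem}

\begin{proof}
For $\psi\in X_U$, the map $u\mapsto v=u-\psi(u)$ is an increasing
$C^1$-diffeomorphism of $\R_+^\circ$ onto $\R$. We have
$h'(v)=(1+\psi'(u))/(1-\psi'(u))\in(-1,1)$ and $h(v)-|v|=2\min\{u,\psi(u)\}$,
whence $h\in Y_U$. Conversely, for $h\in Y_U$, the functions $u=(h(v)+v)/2$ and
$y=(h(v)-v)/2$ are $C^1$-diffeomorphisms of $\R$ onto $\R_+^\circ$, increasing
and decreasing respectively. Thus $y=\psi(u)$ defines $\psi\in X_U$.

When the functions depend on $t$, joint continuity passes from either one to the
other because these changes of variable are strictly monotone. So does the
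$C^{1,2}$ property, by the implicit function theorem. Differentiating
\eqref{eq:rot}, we find
$$
\partial_th=\frac{2\partial_t\psi}{1-\psi'},\qquad
h''=\frac{2\psi''}{(1-\psi')^3},\qquad
1-(h')^2=\frac{-4\psi'}{(1-\psi')^2}.
$$
Since $2a=\a$, equation \eqref{eq:hpde} is \eqref{eq:Upde} multiplied by
$2/(1-\psi')$.
\end{proof}

\subsection{Convergence of height functions}

\begin{lem} \label{lem:switch}
Let $p=p^N$ be random elements of $\mathcal P$ with scaled paths $h^N$, and let
$\psi\in X_U$ and $h\in Y_U$ be related by \eqref{eq:rot}. Then
$\tilde\psi_p^N(u)\to\psi(u)$ in probability for every $u>0$ if and only if
$h^N(v)\to h(v)$ in probability for every $v\in\R$.
\end{lem}

\begin{proof}
Both statements tell which points of the quadrant lie outside the diagram. For
$k,l\in\Z_+$, the definitions \eqref{eq:height} and \eqref{eq:H} give
$$
\psi_p(k)\le l\iff p_{l+1}\le k\iff H(k-l)\le k+l.
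$$
For $u,y>0$, let $\theta_N(u,y)$ be the probability of this event with
$k=\lfloor Nu\rfloor$ and $l=\lfloor Ny\rfloor$. The numbers $\psi(u)-y$ and
$h(u-y)-(u+y)$ have the same sign, since both decrease strictly in $y$ and
vanish at $y=\psi(u)$. Hence either convergence in the lemma implies
\begin{equation} \label{eq:side}
\theta_N(u,y)\to1\ \text{ if }y>\psi(u),\qquad
\theta_N(u,y)\to0\ \text{ if }y<\psi(u).
\end{equation}
Conversely, assume \eqref{eq:side} and take a small $\de>0$. At the two points
$(u,\psi(u)\pm\de)$ it gives $|\tilde\psi_p^N(u)-\psi(u)|\le\de+O(1/N)$ with
probability tending to $1$. At the two points $(u,\psi(u))\pm(\de,\de)$ it gives
likewise $|h^N(v)-h(v)|\le2\de+O(1/N)$ for $v=u-\psi(u)$.
\end{proof}

We also record a standard consequence of monotonicity.

\begin{lem} \label{lem:mono}
Let $\fa^N$ be random non-increasing functions on $\R_+^\circ$, and let $\fa$ be
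non-random and continuous. Then $\fa^N(u)\to\fa(u)$ in probability for every
$u>0$ if and only if $\int f\fa^Ndu\to\int f\fa\,du$ in probability for every
$f\in C_0(\R_+^\circ)$.
\end{lem}

\begin{proof}
Divide a compact interval into finitely many pieces. The supremum of
$|\fa^N-\fa|$ on it is at most the largest value at an endpoint of a piece plus
the largest oscillation of $\fa$ on a piece. So pointwise convergence in
probability is locally uniform, and the integrals converge. Conversely,
$\int f_+\fa^N\le\fa^N(u)\le\int f_-\fa^N$ for continuous probability densities
$f_+$ and $f_-$ supported in $[u,u+\de]$ and $[u-\de,u]$. The limits of both
bounds tend to $\fa(u)$ as $\de\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
Let $h_0\in Y_U$ correspond to $\psi_0$, and define $h$ by \eqref{eq:sol}. By
Lemmas \ref{lem:pde} and \ref{lem:rot}, the functions $\psi(t,\cdot)$
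corresponding to $h(t,\cdot)\in Y_U$ form the unique classical solution of
\eqref{eq:Upde} in $X_U$ starting from $\psi_0$. By \eqref{eq:Uini} and Lemma
\ref{lem:switch}, Proposition \ref{prop:lln} applies. Its conclusion and Lemma
\ref{lem:switch} give $\tilde\psi_{p_t}^N(u)\to\psi(t,u)$ in probability for
every $u>0$, and \eqref{eq:Ulim} follows from Lemma \ref{lem:mono}.
\end{proof}

\section{Proof of Theorem \ref{thm:R}}

Here the change of variables is affine:
\begin{equation} \label{eq:shear}
h(v)=|v|+2\psi(|v|),\qquad v\in\R.
\end{equation}
It is a bijection between $X_R$ and $Y_R$, because $\psi'(0)=-1/2$ means that
$h$ is differentiable at $0$, the bounds $-1\le\psi'\le0$ mean $|h'|\le1$, and
$\psi(\infty)=0$ means $h(v)-|v|\to0$. For $v>0$ we have
$1-(h')^2=-4\psi'(1+\psi')$. Since $2a=\b$, equation \eqref{eq:hpde} there is
\eqref{eq:Rpde} multiplied by $2$. Thus the classical solutions of
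\eqref{eq:Rpde} in $X_R$ correspond exactly to the even $Y$-solutions. By Lemma
\ref{lem:pde} there is exactly one starting from $\psi_0$, namely
$\psi(t,u)=(h(t,u)-u)/2$, where $h$ is given by \eqref{eq:sol} with
$h_0(v)=|v|+2\psi_0(|v|)$.

On the microscopic side, \eqref{eq:H} shows that
\begin{equation} \label{eq:err}
\big|h_t^N(v)-|v|-2\tilde\psi_{q_t}^N(|v|)\big|\le2/N,\qquad t\ge0,\ v\in\R.
\end{equation}
By \eqref{eq:Rini} and Lemma \ref{lem:mono}, we get $h_0^N(v)\to h_0(v)$ in
probability for $v\ne0$, and then for $v=0$ by the Lipschitz bound. Proposition
\ref{prop:lln} and \eqref{eq:err} give $\tilde\psi_{q_t}^N(u)\to\psi(t,u)$ in
probability for every $u$, and Lemma \ref{lem:mono} yields \eqref{eq:Rlim}.
\qed

\medskip
The following two remarks are not needed for the theorems. They recover two
further facts from \cite{FS}.

\begin{rem}
For a stationary $Y$-solution, $w''=a^2w$ and $e^{-a|v|}w(v)\to1$ at infinity,
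which forces $w(v)=2\cosh av$. Through \eqref{eq:rot} and \eqref{eq:shear}, this
one function gives both curves in \eqref{eq:vershik}. They are therefore the
only stationary solutions in $X_U$ and $X_R$.
\end{rem}

\begin{rem}
The proof in \cite{FS} for the RU-case also gives uniformity in $(t,u)$ on
bounded sets. To obtain it here, note from Lemma \ref{lem:flip} that
$LH(x)=N^2\{H(x+1)+H(x-1)-2H(x)\}+O(N)$. For $g\in C^1(\R)$ with compact
support, a summation by parts shows that $N^{-2}\sum_xg(x/N)H_t(x)$ has drift
$O(1)$, while its martingale part has variance $O(t/N)$. By Doob's inequality,
its convergence in probability at fixed times is thus uniform on $[0,T]$. Since
$h_t^N$ is $1$-Lipschitz, taking for $g$ finitely many narrow probability
densities gives the uniform convergence of $h_t^N(v)$ on $[0,T]\times[-K,K]$ in
probability, and \eqref{eq:err} transfers it to $\tilde\psi_{q_t}^N$.
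\end{rem}

\end{document}
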